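\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propos}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\def\labelenumi{{\rm\theenumi)}}

\title{Everywhere Equivalent Alternating Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A link diagram is everywhere equivalent if the link obtained by changing one crossing does not depend on the crossing. We classify the prime alternating diagrams with this property, for any number of components. We also prove that a non-trivial knot with an adequate or special diagram which is unknotted by every single crossing change is the trefoil or the figure-8-knot.
\end{abstract}

\section{Introduction}

When are the crossings of a link diagram $D$ indistinguishable, in the sense that changing any one of them always gives the same link? The question is due to K.~Taniyama, and such diagrams are called \emph{everywhere equivalent} (EE). If the common result is the unknot, $D$ is \emph{everywhere trivial}. Stoimenow~\cite{S04} studied this case and the conjecture that only the unknot, the trefoil and the figure-8-knot have such diagrams. For the two non-trivial knots six diagrams are known.

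In~\cite{S13} Stoimenow constructed families of EE knot diagrams, and obtained EE link diagrams from edge transitive planar graphs. He conjectured a complete description for knots. Classifications are known for some diagrams of low genus~\cite{S13}, for rational and Montesinos diagrams and closed 3-braids~\cite{S14}, and for two-component links~\cite{S15}.

Here we solve Taniyama's problem for prime alternating diagrams. Such a diagram is encoded by either of its two dual Tait graphs. Let $H$ be a nonseparable plane graph with at least two edges. We call $H$ \emph{isotoxal} if the homeomorphisms of $S^2$ preserving $H$ act transitively on its edges. Let $I_p$ be the network of $p$ parallel edges, and $J_q$ the network of $q$ copies of $I_3$ in series. We write $H[N]$ for the plane graph obtained by replacing every edge of $H$ by the network $N$.

\begin{theo}\label{th1}
An oriented prime alternating diagram is everywhere equivalent if and only if it is
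\begin{enumerate}
\item the $4$-crossing diagram of the figure-$8$-knot {\rm (non-positive} case$)$,
\end{enumerate}
or all its crossings have the same sign and one of its Tait graphs is
\begin{enumerate}\setcounter{enumi}{1}
\item $H[I_p]$, with $H$ isotoxal and $p\ge1$ {\rm (twist} case$)$,\label{f2}
\item $H[J_q]$, with $H$ isotoxal and $q\ge2$ {\rm (chain} case$)$, or\label{f3}
\item $H[I_2]$, with $H$ simple and edge transitive as an abstract graph {\rm (clasp} case$)$.\label{f4}
\end{enumerate}
\end{theo}

The list is explicit, because the graphs $H$ are known~\cite{FI,GS}. The isotoxal ones are the cycles, their duals (\emph{bonds}), the nine edge transitive polyhedra, and certain graphs obtained from these by at most two rounds of doubling or subdividing all edges. Very few members of the list are knots.

\begin{cor}\label{cor}
Up to mirror image, the everywhere equivalent prime alternating knot diagrams are
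\begin{enumerate}
\item the $4$-crossing diagram of the figure-$8$-knot,
\item the pretzel diagrams $(p,\dots,p)$ with $k$ entries, where $p\ge1$ and $k\ge3$ are odd, and
\item the arborescent diagrams whose Tait graph consists of $k$ copies of $J_q$ in parallel, where $k,q\ge3$ are odd.
\end{enumerate}
\end{cor}

The examples are of the kind constructed in~\cite{S13}. What is new is that there are no others.

For everywhere trivial diagrams we can leave the alternating class in two directions. A diagram is \emph{special} if no Seifert circle has other Seifert circles on both sides. Every knot has special diagrams, and the condition puts no restriction on the signs of the crossings.

\begin{theo}\label{th2}
Let $D$ be an everywhere trivial knot diagram with a non-nugatory crossing. If $D$ is adequate or special, then up to mirror image it is the $3$-crossing trefoil diagram, the $4$-crossing figure-$8$ diagram, or the pretzel diagram $(3,-1,-1)$ of the figure-$8$-knot.
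\end{theo}

The conjectures of~\cite{S04,S13} for arbitrary diagrams are not proved here.

As in~\cite{S13,S14}, the Jones polynomial is the starting point. Its extreme coefficients show that all edges of a Tait graph lie in the same numbers of certain short cycles and cuts. If both signs occur, a parity argument makes this almost impossible (Section~\ref{S3}). If only one sign occurs (Section~\ref{S4}), planarity determines the diagrams without twists, and the flyping theorem determines the others. Theorem~\ref{th2} is proved in Section~\ref{S5}. Its special case rests on an identity for the sum of the Conway polynomials of all crossing-changed diagrams.

\section{Preliminaries}

\subsection{Link diagrams and Jones polynomial}

Diagrams are oriented and lie in $S^2$. Two links count as the same if they are isotopic, possibly after reversing all orientations at once. For a crossing $e$ of $D$, let $w_e=\pm1$ be its sign and $D_e$ the diagram with $e$ changed.

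The \emph{$A$-graph} $G_A$ has a vertex for each circle of the all-$A$ Kauffman state and an edge for each crossing. The $B$-graph $G_B$ is defined likewise. Mirroring exchanges the two graphs and the two signs. The diagram is \emph{$A$-adequate} if $G_A$ has no loop, and \emph{adequate} if neither graph has one. An adequate diagram has no nugatory crossing, so its graphs have no bridge.

The $A$-splicing respects the orientation exactly at the positive crossings. Thus the $A$-graph of a positive diagram is its Seifert graph, which is bipartite. For any diagram, following a circle of the $A$-state shows that
\begin{equation}\label{par}
\text{each vertex, and so each cut, of $G_A$ meets evenly many negative edges.}
\end{equation}

All edges joining two given vertices form a \emph{class}. An edge is \emph{simple} or \emph{multiple} according to whether its class has one element or more. Let $G'$ be the graph obtained from $G=G_A$ by keeping one edge of each class. Let $\beta$ be the cycle rank of $G'$, and $N(e)$ the number of triangles of $G'$ through the class of $e$.

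For a connected diagram with $n$ crossings and $v$ circles in the $A$-state, we normalize the Kauffman bracket by
\[
[D]=(-1)^{v-1}A^{-n-2v+2}\langle D\rangle\in\mathbb Z[h],\qquad h=A^{-4}.
\]
If $D$ is $A$-adequate, then by work of Stoimenow~\cite{S11} and Dasbach--Lin \cite[Theorem~4.1]{DL},
\begin{equation}\label{tail}
[D]=1-\beta h+\left(\binom{\beta+1}{2}+\mu-\theta-\tau\right)h^2+O(h^3).
\end{equation}
Here $\mu$ is the number of multiple classes, and $\tau$ the number of triangles of $G'$. Further, $\theta$ counts the pairs of classes $X,Y$ that have ends in the order $X,Y,X,Y$ on some circle. It vanishes if $D$ is alternating or all edges are simple. The state count proving~\eqref{tail} applies to any number of components.

\subsection{Plane graphs and flypes}

For an alternating diagram, $G=G_A$ and $G^*=G_B$ are the two Tait graphs. The diagram is \emph{prime} if $G$ is nonseparable and has at least two edges. It is then adequate. The cycles of $G^*$ are the minimal cuts of $G$. The value of $[D]$ at $h=-1$ is the number $T(G)$ of spanning trees. This is the determinant, and it is odd exactly for knots.

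A homeomorphism of $S^2$ between two $A$-graphs gives an isotopy of the unoriented links. (If it reverses $S^2$, we also exchange the two sides of $S^2$.)

A \emph{flype} at an edge $e$ uses a decomposition $G-e=X\cup Y$ into edge-disjoint subgraphs. In a \emph{parallel} flype, $X$ and $Y$ meet in the two ends of $e$. In a \emph{series} flype they meet in one vertex, and each contains one end of $e$. The move carries $e$ across $X$ and turns $X$ over. Using $Y$ instead gives the same result up to a homeomorphism of $S^2$. Flypes preserve the cycle matroid of $G$ and the link types of the $D_e$. By Menasco--Thistlethwaite~\cite{Me,MT}, two prime alternating diagrams of the same link are related by flypes and homeomorphisms as above.

We need two facts on graphs.

\begin{lem}\label{con}
Let $H$ be a nonseparable plane graph with at least three edges, whose cycle matroid has an automorphism group transitive on the edges.
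\begin{enumerate}
\item If $H$ is simple, then every $H/e$ is nonseparable. Equivalently, removing the two ends of an edge leaves $H$ connected.
\item If $H^*$ is simple, then every $H-e$ is nonseparable.
\end{enumerate}
\end{lem}

\begin{proof}
The second part is dual to the first. For the first, nonseparability is a matroid property, so one good edge suffices. Suppose there is none. Choose an edge $uv$ and a component $C$ of $H-\{u,v\}$ with as few vertices as possible, and let $x\in C$ be adjacent to $u$. Every other component is attached to $v$. Hence the disconnected graph $H-\{u,x\}$ has a component inside $C-x$, a contradiction.
\end{proof}

In the first situation, suppose that the edges of $H$ are replaced by classes of parallel edges. Then in every plane embedding each class is \emph{consecutive}: the rest of the graph lies in only one of the regions it cuts out.

The next lemma is a case of a result in~\cite{ADSV}.

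\begin{lem}\label{del}
Let $\Lambda$ be a connected simple graph containing a cycle. If all graphs $\Lambda-e$ are isomorphic, then $\Lambda$ is edge transitive.
\end{lem}

\begin{proof}
The degree sequence of $\Lambda-e$ determines the degrees $a\le b$ in $\Lambda$ of the ends of $e$. So these are the same for all edges, and $a\ge2$. If $b\ne a+1$, the ends of $e$ are the only vertices of $\Lambda-e$ with degree outside $\{a,b\}$. If $b=a+1$, one end is the only vertex of degree $a-1$. The other is the only vertex of degree $a$ without a neighbor of degree $a+1$. Thus any isomorphism $\Lambda-e\to\Lambda-f$ is an automorphism of $\Lambda$ taking $e$ to $f$.
\end{proof}

\subsection{Some properties of everywhere equivalent diagrams}

Let $D$ be connected and adequate, and $G=G_A$. For a crossing $e$, let $D^A$ and $D^B$ be the two splicings of $D$ at $e$. Their $A$-graphs are $G-e$ and $G/e$. Put
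\[
\Phi_e=[D^A]-[D^B].
\]
The bracket relation gives
\begin{equation}\label{sk}
[D]=[D^A]-h[D^B],\qquad \langle D_e\rangle=(-1)^{v-1}A^{n+2v-4}\,\Phi_e .
\end{equation}
The writhe of $D_e$ is that of $D$ minus $2w_e$. So the Jones polynomial of $D_e$ is $A^{6w_e}\Phi_e$ times a monomial independent of $e$. If $D$ is EE, it follows that
\begin{equation}\label{ee}
\Phi_f=\Phi_e\quad\text{if }w_f=w_e,\qquad\qquad \Phi_f=h^3\Phi_e\quad\text{if }w_f=1,\ w_e=-1.
\end{equation}

For the first part of the next lemma in the alternating case, compare~\cite{DLo}.

\begin{lem}\label{phi}
\begin{enumerate}
\item If $e$ is simple, then $\Phi_e=(1-N(e))h+O(h^2)$.
\item If $G$ is simple and bipartite, the coefficient of $h^2$ in $\Phi_e$ is $Q(e)-\beta$, where $Q(e)$ is the number of $4$-cycles through $e$.
\item If $e$ is multiple, then $\Phi_e=1-(\beta-\gamma_e)h+O(h^2)$ with $\gamma_e\le1$. Equality requires that the class of $e$ has exactly two edges. For alternating $D$ this condition is also sufficient.
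\end{enumerate}
\end{lem}

\begin{proof}
If $e$ is simple, both splicings are connected and $A$-adequate. Their values of $\beta$ are $\beta-1$ and $\beta-N(e)$, which gives the first part. In the second part both $G-e$ and $G/e$ are simple, and they have $0$ and $Q(e)$ triangles. Apply~\eqref{tail} again.

If $e$ is multiple, $D$ and $D^A$ have the same graph $G'$. So $[D]-[D^A]=\gamma_eh^2+O(h^3)$, where $\gamma_e$ is the amount by which $\mu-\theta$ drops when $e$ is deleted. The deletion lowers $\mu$ by one if the class has two edges, and otherwise keeps it. It cannot raise $\theta$. Finally $[D^B]=-\gamma_eh+O(h^2)$ by~\eqref{sk}.
\end{proof}

For links, linking numbers give further restrictions (compare~\cite{S15}). The \emph{linking graph} $\Lambda$ has a vertex for each component, two being adjacent if the components cross.

\begin{lem}\label{lk}
Let $D$ be a connected EE diagram with at least two components. Then no component crosses itself, all crossings have the same sign, and all adjacent pairs of components have the same number of crossings. If this number is two and $\Lambda$ contains a cycle, then $\Lambda$ is edge transitive.
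\end{lem}

\begin{proof}
Changing $e$ lowers the sum of all linking numbers by $w_e$ if $e$ involves two components, and otherwise keeps it. Crossings of the first kind exist, and the first two claims follow. Comparing the multisets of linking numbers of the $D_e$ gives the third. In the last situation, the non-zero linking numbers of $D_e$ form the graph $\Lambda$ minus an edge, and Lemma~\ref{del} applies.
\end{proof}

\section{Proof of the non-positive case}\label{S3}

Assume that both signs occur. By Lemma~\ref{lk} we deal with a knot. The first step works for all adequate diagrams.

\begin{lem}\label{mix}
Let $D$ be an adequate EE knot diagram with crossings of both signs.
\begin{enumerate}
\item Each positive crossing is a simple edge of $G_A$ and lies in exactly one triangle of $G_A'$. The same holds for negative crossings and $G_B$.
\item At least one of $G_A$ and $G_B$ has a multiple edge.
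\end{enumerate}
\end{lem}

\begin{proof}
For positive $f$ we have $\Phi_f=O(h^3)$ by~\eqref{ee}. Lemma~\ref{phi} shows that $f$ is simple and $N(f)=1$. The claim on $G_B$ is the mirror statement.

Suppose that both graphs are simple. By Euler's formula, $D$ has a region with at most three corners. Call a corner an $A$-corner if the $A$-splicing opens it, and a $B$-corner otherwise. A region with exactly one $A$-corner gives a loop in $G_A$, and likewise for $B$. So our region has two or three corners, all of one type. Two corners would give a multiple edge. Thus, after mirroring if necessary, the region is bounded by a circle of the $A$-state which is a vertex of degree three in $G_A$.

Let $a,b,c$ be the edges at this vertex. Each triangle through the vertex contains two of them, so $N(a)+N(b)+N(c)$ is even. By~\eqref{ee} and Lemma~\ref{phi}, $N$ has one value $\nu$ on all negative edges. By~\eqref{par}, none or two of $a,b,c$ are negative. So the sum is $3$ or $1+2\nu$, a contradiction.
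\end{proof}

\begin{propos}\label{fig8}
A prime alternating EE diagram with crossings of both signs is the $4$-crossing diagram of the figure-$8$-knot.
\end{propos}

\begin{proof}
By Lemma~\ref{mix} and mirroring, we may assume that $G=G_A$ has parallel edges $e,e'$. They are negative. The edge $e$ lies in a triangle of $G^*$, that is, in a cut of $G$ with three edges. This cut also contains $e'$, and by~\eqref{par} its third edge $f$ is positive.

Now $f$ lies in a triangle of $G$. This triangle meets the cut in two edges, say $f=xy$ and $e=xz$. All edges of the cut are incident to $x$. Since $x$ is not a cut vertex, it has degree three. The third edge $g=yz$ of the triangle is positive, by the mirror version of~\eqref{par}. Hence $\Phi_f=\Phi_g$.

At $h=-1$ we have $\Phi_f=T(G-f)-T(G/f)=2T(G-f)-T(G)$. Therefore $T(G-f)=T(G-g)$. Let $R$ be $G$ with the vertex $x$ and the edge $g$ removed. Let $a=T(R)$, and let $b$ be the number of spanning forests of $R$ with two components that separate $y$ from $z$. Then
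\[
T(G-f)=2(a+b),\qquad T(G-g)=3a+2b.
\]
So $a=0$, and $R$ has two components, one containing $y$ and one containing $z$. Neither $y$ nor $z$ is a cut vertex of $G$, so these components are single vertices. Thus $G$ is a triangle with one doubled edge, as claimed.
\end{proof}

Conversely, each crossing change unknots this diagram.

\section{Proof of the positive case}\label{S4}

In this section $D$ is prime and alternating, and all its crossings have the same sign.

\subsection{The three families are everywhere equivalent}

The signs of the crossings determine the orientation of a connected diagram up to total reversal. The isotopies below match crossings of equal sign in connected diagrams, so they respect orientations.

In family~\ref{f2}, all crossing changes inside one copy of $I_p$ give the same tangle. The symmetries of $H$ permute the copies transitively.

In family~\ref{f3}, a crossing change turns one $I_3$ into a single edge. Series flypes move this edge to any position in its copy of $J_q$. Again the symmetries of $H$ finish the argument.

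For family~\ref{f4} we use two classical facts. The connectivity of a connected simple edge transitive graph equals its minimal degree~\cite{Wa}. Every automorphism of a 3-connected plane graph is induced by a homeomorphism of $S^2$~\cite{Wh}. So if $H$ is a cycle or has minimal degree at least three, it is isotoxal and we are in family~\ref{f2}.

Otherwise each edge of $H$ joins a vertex of degree two to one of higher degree. Then $H$ arises from a simple graph $H_1$ by replacing each edge with $m$ paths of length two, and the automorphisms of $H_1$ are transitive on directed edges. Thus $H_1$ is a single edge, a cycle, or 3-connected. In each case the $m$ paths are consecutive, and the automorphisms of $H_1$ are induced by homeomorphisms of $S^2$.

A crossing change undoes one clasp, and leaves half of a path hanging at a vertex $u$ of $H_1$. The result is a connected sum. One summand is the link in which one edge of $H_1$ at $u$ carries only $m-1$ paths. The other is a Hopf link, attached to the component encircling $u$. This depends only on a directed edge of $H_1$, and so is the same for all crossings.

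\subsection{Diagrams without twists}

\begin{propos}\label{core}
If $D$ is EE and both Tait graphs are simple, then one of them is the graph of the cube, the rhombic dodecahedron or the rhombic triacontahedron. In particular it is isotoxal, and $D$ has $4$, $6$ or $12$ components.
\end{propos}

\begin{proof}
We may assume that $D$ is positive, so that $G=G_A$ is bipartite. As $G^*$ is simple, every cut of $G$ has at least three edges. By~\eqref{ee} and Lemma~\ref{phi}, applied to $D$ and to its mirror image, every edge lies in the same number $\lambda$ of 4-cycles and in the same number $\kappa$ of 3-edge cuts. Euler's formula gives a face of length four and a vertex of degree three, so $\lambda,\kappa>0$. A 4-cycle meets a 3-edge cut in no or two edges. It follows that
\begin{equation}\label{half}
\text{any two edges of a 3-edge cut lie in exactly $\lambda/2$ common 4-cycles.}
\end{equation}

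\emph{Step 1. Every $3$-edge cut consists of the edges at one vertex.}
Suppose that both sides $X,Y$ of a cut $\{a,b,c\}$ have more than one vertex. Since $G$ is nonseparable, the cut has at least two distinct ends on each side. If two of its edges are disjoint, then by~\eqref{half} their ends are adjacent both in $X$ and in $Y$.

Three distinct ends on each side would therefore give a triangle. So would two ends on each side, because then the cut is a path of length three. Hence we may write $a=xy_1$, $b=xy_2$, $c=x'y_3$, with distinct $x,x'\in X$ and $y_1,y_2,y_3\in Y$.

Only one 4-cycle can contain $a$ and $c$, so $\lambda=2$. The edge $d=xx'$ lies in the 4-cycle through $a,c$ and in the one through $b,c$, and so in no other. Take a 3-edge cut containing $d$. By~\eqref{half} its other edges lie on these two cycles, and so not inside $X$. But $x'$ has a further neighbor in $X$, which is joined to $x$ by a path avoiding $x'$. This gives a cycle inside $X$ through $d$. It meets the cut exactly once, which is impossible.

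So every edge has exactly $\kappa$ ends of degree three. Whether $\kappa$ is $1$ or $2$, one color class $U$ of $G$ consists of vertices of degree three. Let $W$ be the other class. By~\eqref{half}, two vertices of $W$ have either no or exactly $\lambda/2+1$ common neighbors.

\emph{Step 2. We have $\lambda=2$.}
Otherwise there is a 4-cycle $w_1u_1w_2u_2$, with $w_i\in W$, bounding a disk whose interior contains a third common neighbor $u$ of $w_1,w_2$. Choose such a disk with the fewest interior vertices. The path $w_1uw_2$ divides it in two, and the third neighbor $w_3$ of $u$ lies inside one half. The vertices $w_1,w_3$ have at least three common neighbors, all in that closed half. Three of them give a disk of the same kind with fewer interior vertices, a contradiction.

\emph{Step 3. Triangulations.}
Let $Z=wuw'u'$ be a 4-cycle with $w,w'\in W$. By Step~2, the edges joining the neighbors of $w$ to $W-\{w\}$ form disjoint cycles. The one through $w'$ contains $u$ and $u'$, and its remaining part joins their third neighbors without meeting $Z$. So these third neighbors lie on the same side of $Z$. We call the other side the \emph{lens} of $Z$. Anything inside the lens is attached to $Z$ only at $w$ and $w'$.

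Call two vertices of $U$ related if they lie on a common 4-cycle, and generate an equivalence relation. Let $G_0$ consist of the edges at the vertices of one equivalence class. A vertex of $U$ inside the lens of $Z$ is related only to vertices inside it, since $w,w'$ have no third common neighbor. Hence the lenses of the 4-cycles of $G_0$ are faces of $G_0$. They fill all corners at its $U$-vertices, so they are all of its faces. Joining the two $W$-vertices of each lens gives a simple triangulation $H_0$ of $S^2$, with one face around each $U$-vertex of $G_0$.

We can choose $G_0$ so that at most one of its lenses is not a face of $G$. Indeed, if there are lenses that are not faces, take one that is minimal under inclusion, and take the class of a $U$-vertex inside it. Thus the rest of $G$, if there is any, lies in one lens of $G_0$ and is attached at two adjacent vertices $w_1,w_2$ of $H_0$. The other vertices of $H_0$ have degree at least three. So $H_0$ has at least four vertices and is 3-connected.

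\emph{Step 4. Linking numbers.}
In the alternating diagram of $G_0$, the cycle of $G_0$ surrounding a vertex $w$ of $H_0$ is traced by a component $C_w$. These are all the components. Two of them cross twice if their vertices are adjacent in $H_0$, and otherwise do not cross. Inserting the rest of $G$ cuts open only $C_{w_1}$ and $C_{w_2}$, once each.

So $D$ is not a knot diagram. By Lemma~\ref{lk}, the strands $C_{w_1}$ and $C_{w_2}$ belong to different components, and these cross only twice. Moreover, the linking graph $\Lambda\supset H_0$ is edge transitive.

If $G\ne G_0$, the remaining crossings must involve further components. Then removing the ends of the edge $w_1w_2$ disconnects $\Lambda$. But $H_0$ is 3-connected, so it has an edge disjoint from $w_1w_2$, and removing the ends of that edge leaves $\Lambda$ connected. This contradicts edge transitivity.

Hence $G=G_0$ and $\Lambda=H_0$. An edge transitive graph with a triangle is regular. So $H_0$ is the tetrahedron, octahedron or icosahedron, and $G$ is the corresponding graph in the statement.
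\end{proof}

\subsection{Diagrams with twists}

Now let $D$ be EE with a Tait graph $G$ that has a multiple edge. After mirroring, $G=G_A$. If $G$ is a bond, we are in family~\ref{f2}. So assume that the nonseparable simple graph $G'$ has at least three edges. By~\eqref{ee} and Lemma~\ref{phi}, all edges of $G$ are multiple, and either all classes have two edges or all have at least three.

By flypes we first make every class consecutive. We will find that the matroid of $G'$ has a transitive automorphism group. Lemma~\ref{con} then shows that the classes were consecutive from the start, so this step loses nothing.

\medskip\noindent\textbf{Case 1.} \emph{All classes have two edges.} Then $G=G'[I_2]$. The link has one component encircling each vertex of $G'$, and its linking graph is $G'$. By Lemma~\ref{lk}, $G'$ is edge transitive. We are in family~\ref{f4}.

\medskip\noindent\textbf{Case 2.} \emph{All classes have at least three edges.} For a class $E$, let $G_E$ be $G$ with two edges of $E$ deleted. It is the $A$-graph of a prime alternating diagram of the link obtained by changing a crossing in $E$. By the flyping theorem, all $G_E$ are related by flypes and homeomorphisms. In particular their matroids are isomorphic.

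Comparing the multisets of class sizes shows that all classes of $G$ have the same size $p$. Then $E$ is the only class of size $p-2$ in $G_E$. So the automorphisms of the matroid of $G'$ are transitive.

If $G'$ is a cycle, we are in family~\ref{f2}. Otherwise consider its series classes, that is, the classes of its dual. They have a common size $q\ge1$. Contract all but one edge of each, and call the result $H$. It has a simple dual, at least three edges, and a transitive matroid. By Lemma~\ref{con} every $H-e$ is nonseparable. Dually to the statement on consecutive classes, this means that $G'$ arises from $H$ by replacing each edge with a path of $q$ edges.

We can now list the flypes of $G_E$.

In a parallel flype at $e$, the ends of $e$ do not disconnect $G'$, by Lemma~\ref{con}. So one of the two parts $X,Y$ consists of edges parallel to $e$. The flype does not change the plane graph, up to homeomorphism.

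A non-trivial series flype at $e$ requires $G_E-e$ to be separable. This happens only when $p=3$, $q\ge2$, and $e$ is the remaining edge of $E$. Then $G_E-e$ is a chain of $q-1$ triple edges and one further nonseparable piece. One of $X,Y$ consists of triple edges, and the flype just moves $e$ along its path. The result is $G_{E'}$ for a class $E'$ in the same path as $E$.

If $p\ge4$ or $q=1$, the plane graphs $G_E$ are therefore all homeomorphic. A homeomorphism $G_E\to G_F$ gives a symmetry of $G'$ taking $E$ to $F$. So $G'$ is isotoxal, and we are in family~\ref{f2}.

If $p=3$ and $q\ge2$, we get in the same way a symmetry of $H$ taking the path of $E$ to the path of $F$. So $H$ is isotoxal, and $G=H[J_q]$ is in family~\ref{f3}.

\medskip
Together with Propositions~\ref{fig8} and~\ref{core}, this proves Theorem~\ref{th1}.

\subsection{Knots}

\begin{proof}[Proof of Corollary~\ref{cor}]
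Let a network $N$ have $t$ spanning trees, and $s$ spanning forests with two components that separate its terminals. If $H$ has rank $r$ and cycle rank $c$, then
\[
T(H[N])=T(H)\,t^rs^c,
\]
and here $r,c\ge1$. For $I_p$ we have $(t,s)=(p,1)$, and for $J_q$ we have $(t,s)=(3^q,3^{q-1}q)$. So a knot cannot lie in family~\ref{f4}. In the other two families, $p$ or $q$ must be odd, and so must $T(H)$.

Suppose that the isotoxal graph $H$ has multiple edges and is not a bond. Its classes are consecutive by Lemma~\ref{con}. They have two edges each, since otherwise some edges would border two digons and others only one. But then $T(H)$ is even. The same applies to $H^*$.

Suppose that $H$ and $H^*$ are both simple. Then $H$ is the Tait graph of a knot diagram whose symmetries are transitive on the crossings. This diagram is EE and has only one sign, contrary to Proposition~\ref{core}.

So $H$ is a cycle or a bond, with an odd number of edges. This gives the listed diagrams. Conversely, each diagram of the last two types is a knot diagram with a bipartite Tait graph. So its crossings have one sign, and Theorem~\ref{th1} applies.
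\end{proof}

\section{Everywhere trivial diagrams}\label{S5}

\subsection{Special diagrams}

Let $D$ be a special knot diagram with $n$ crossings, whose canonical Seifert surface has genus $g$. Let $\nabla_D$ be the Conway polynomial, and put
\[
F_D(u)=(1-u^2)^g\,\nabla_D\!\left(\frac{2u}{\sqrt{1-u^2}}\right).
\]
The coefficient of $u^{2g}$ in the next identity is a form of Foster's theorem on effective resistances~\cite{Fo}. We use all the coefficients.

\begin{lem}\label{euler}
We have $\sum_eF_{D_e}(u)=nF_D(u)-2uF_D'(u)$.
\end{lem}

\begin{proof}
Since $D$ is special, its canonical surface is a checkerboard surface. Its first homology is the cycle space of the Seifert graph. Let $V$ be a Seifert matrix, and $\ell_e$ the vector recording how often the basis cycles run over the edge $e$. By Gordon--Litherland~\cite{GL}, with a suitable overall sign convention,
\[
V+V^T=M:=\sum_ew_e\,\ell_e\ell_e^T.
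\]
The intersection form $J=V-V^T$ does not depend on the signs $w_e$.

For $z=s-s^{-1}$ and $y=s+s^{-1}$ we have
\[
\nabla_D(z)=\det(sV-s^{-1}V^T)=(y/2)^{2g}\det(J+uM),\qquad u=z/y.
\]
Since $(y/2)^2=1/(1-u^2)$, this says that
\begin{equation}\label{F}
F_D(u)=\det(J+uM).
\end{equation}
The right side is a polynomial in the products $uw_e$. It is affine in each $w_e$, because $\ell_e\ell_e^T$ has rank at most one. Hence $F_{D_e}=F_D-2w_e\,\partial F_D/\partial w_e$. Sum over $e$ and use $\sum_ew_e\,\partial F_D/\partial w_e=uF_D'$.
\end{proof}

The next statement contains the special case of Theorem~\ref{th2}.

\begin{propos}\label{spec}
Let $D$ be a special knot diagram with a non-nugatory crossing, and assume that $\nabla_{D_e}=1$ for all $e$. Then up to mirror image $D$ is the pretzel diagram $(1,1,1)$ or $(3,-1,-1)$.
\end{propos}

\begin{proof}
The Seifert graph is not a tree, so $g\ge1$. Write $F_D=\sum_{k=0}^gf_ku^{2k}$. All $F_{D_e}$ equal $(1-u^2)^g$, so Lemma~\ref{euler} gives
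\[
(n-4k)f_k=(-1)^kn\binom gk,\qquad k=0,\dots,g.
\]
In particular $n\ne4k$ for these $k$. We use the partial fraction expansion
\[
\sum_{k=0}^g(-1)^k\binom gk\frac{\xi}{\xi+k}=\frac{g!}{(\xi+1)\cdots(\xi+g)}
\]
with $\xi=-n/4$. The left side is then $F_D(1)$, which equals $4^g\det V$ by~\eqref{F}. Therefore
\begin{equation}\label{int}
\det V=\frac{g!}{(4-n)(8-n)\cdots(4g-n)}.
\end{equation}
This number must be an integer.

Let $d_1\le\dots\le d_g$ be the absolute values of the factors in the denominator. Any $j$ of the factors spread over an interval of length at least $4(j-1)$. So $d_j\ge2(j-1)$. If $g\ge2$, we also have $d_1\ge1$ and $d_1+d_2\ge4$, whence $d_1d_2\ge3$. Then $d_1\cdots d_g>g!$, which is impossible. Thus $g=1$, and $(n,\det V)$ is $(3,1)$ or $(5,-1)$.

Now $\nabla_D\ne1$, so no crossing is nugatory. A special knot diagram of genus one without nugatory crossings is a pretzel diagram with three odd bands. Let $a,b,c$ be the sums of the signs in the bands. Then $\det V=(ab+bc+ca+1)/4$. Changing a crossing $e$ in the first band lowers this by $w_e(b+c)/2$, and the result must be zero.

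For $n=3$ this forces all three signs to agree. For $n=5$, let the first band be the one with three crossings. Then $b=c=-w_e$ for each crossing $e$ in it, and $D$ is $\pm(3,-1,-1)$.
\end{proof}

\subsection{Adequate diagrams}

Let $D$ be an adequate everywhere trivial knot diagram with at least one crossing.

\medskip\noindent\textbf{Case 1.} \emph{All crossings have the same sign}, say positive. A diagram of the unknot with $s$ Seifert circles has writhe at most $s-1$, by Morton's inequality~\cite{Mo}. For $D_e$ this gives $n-2\le s-1$. So the Seifert graph of $D$ has cycle rank at most two. This rank is even, and there are no bridges, so it equals two.

If the Seifert graph is nonseparable, $D$ is special, and Proposition~\ref{spec} applies. Otherwise it consists of two cycles, of lengths $2a$ and $2b$, with one common vertex. The Seifert surface is a plumbing of two twisted annuli, and $\nabla_D=1+abz^2$. The crossing changes give $(a-1)b=a(b-1)=0$, so $a=b=1$. Then $D$ is the closure of $(\sigma_1\sigma_2)^2$. Its $B$-state has a single circle, so it is not adequate.

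\medskip\noindent\textbf{Case 2.} \emph{Both signs occur.} By Lemma~\ref{mix} and mirroring, $G=G_A$ has a multiple edge, which is negative. Since $D_e$ is unknotted, $\Phi_e$ is a monomial. By Lemma~\ref{phi} and~\eqref{ee}, we get $\Phi_e=1$ for all negative $e$. So all negative edges are multiple, and $\beta=\gamma_e\le1$.

Each positive edge lies in a triangle. Hence $\beta=1$, and every negative class has exactly two edges. The graph $G'$ is a triangle with trees attached, and the edges of these trees are negative classes.

Suppose that $G'$ has a vertex of degree one. The corresponding circle meets just two crossings, both leading to the same circle. It therefore bounds a bigon of $D$. These two negative crossings are parallel edges of $G_B$, contrary to Lemma~\ref{mix}.

So $G'$ is a triangle. Then $G$ has no cut vertex, and no circle of the $A$-state has other circles on both sides. This means that $D$ is alternating, with Tait graph $G$. By Proposition~\ref{fig8} it is the 4-crossing diagram of the figure-8-knot.

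\medskip
This proves Theorem~\ref{th2}.

\begin{rem}
For a diagram with a separating Seifert circle, $V+V^T$ contains a further term that does not depend on the signs. This destroys the homogeneity behind Lemma~\ref{euler}. The general everywhere trivial problem remains open, as does the classification of positive non-alternating EE diagrams. The central 3-braid words of~\cite{S14} show that the latter need not have any visible symmetry, in contrast to Theorem~\ref{th1}.
\end{rem}

\end{document}
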